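\documentclass[showpacs,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{On Exact Validity of the Sto{\ss}zahlansatz\\ for Hard Spheres of Finite Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reversible BBGKY hierarchy for hard spheres of small positive diameter is shown to have spatially non-uniform, absolutely continuous solutions that satisfy the Sto{\ss}zahlansatz with no error at all. Their one-particle function solves the Boltzmann--Enskog equation exactly. Such solutions exist near every continuous, exponentially decaying solution of the Boltzmann equation, on its whole time interval, finite or infinite, and for any number of collisions per particle. More generally, the contact pair distribution can be prescribed freely. The ensembles are specially correlated and obey the law of large numbers.
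\end{abstract}

\pacs{05.20.Dd, 05.20.-y}
\maketitle

{\bf 1}.\, The Boltzmann equation (BE) rests on the Sto{\ss}zahlansatz, which says that the pair distribution function (DF) $F_2^{(c)}$ of two particles about to collide is the product $F_1F_1$. For spheres of diameter $a>0$ this turns the first Bogolyubov--Born--Green--Kirkwood--Yvon (BBGKY) equation into the Boltzmann--Enskog equation (BEE). The BE is the case $a=0$.

The known justifications are asymptotic. In the Boltzmann--Grad limit, with about $a^{-2}$ particles and $a\to0$, Lanford \cite{lan} derived the BE for short times, and Illner and Pulvirenti \cite{ip} for a rare cloud at all times. Deng, Hani and Ma \cite{dhm} reached any finite interval on which a regular solution exists, with an error bounded by a power of $a$; see \cite{djw} for short-range potentials. The BEE appears in \cite{ps} as an intermediate approximation, and in \cite{gg} as the first term of an infinite series. It was found to be exact on empirical measures, that is, on sums of $\delta$-functions, by Bogolyubov \cite{bog}. This was made rigorous in \cite{tr,pst}. The authors of \cite{pst} contrast these singular reversible solutions with the regular irreversible ones.

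Kuzovlev \cite{kuz} argued that solutions of the closed equations are in general not solutions of the reversible hierarchy. He proposed to treat $F_2^{(c)}$ as independent of $F_1$, and concluded that any spatial inhomogeneity, at any density, prevents the reduction of $F_2^{(c)}$ to $F_1$.

Here we study this question at fixed $a>0$. We prove that $F_2^{(c)}$ is independent of $F_1$ in a much stronger sense than in \cite{kuz}: it can be prescribed. In particular it can be made equal to $F_1F_1$ in a non-uniform gas, contrary to the conclusion of \cite{kuz}. This extends the exactness of the BEE from singular solutions to regular ones, with no smallness of time or mass.

Our ensembles are built for the given solution and are not product states. So the result does not contain those of \cite{lan,dhm}: it removes the error term at the price of preparing the initial correlations. Prepared states were used in \cite{one} to produce free transport, and the static problem of prescribing $F_1$ and $F_2$ is treated in \cite{kls}.

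\medskip
{\bf 2}.\, We describe a particle in $\R^3$ by its current {\it line} $z=(x,v)\in Z=\R^6$, its position being $z(t)=x+tv$. Free motion leaves $z$ fixed, and translations of $Z$ are Galilean transformations. Put
\[
w(z)=e^{-|z|},\qquad \jt=\sqrt{1+t^2},\qquad J_tu=(-tu,u)\in Z .
\]
Time runs over $I=[0,T]$ or $I=[0,\infty)$, and $a\le1$.

A {\it collision} is a pair $c=(s,y)$. Here $y\in Z$ is the line of the center of mass. The {\it shape} $s=(t,u,\Omega)$ consists of the time, the incoming relative velocity and the unit vector of centers. Shapes belong to
\[
\Sigma=\{t\in{\rm int}\,I,\ \ u\cdot\Omega<0,\ \ \Omega_3>0\},\qquad ds=dt\,du\,d\Omega .
\]
The condition $\Omega_3>0$ orders the two partners and makes $\Sigma$ an open subset of $\R^6$, with coordinates $(t,u,\Omega_1,\Omega_2)$. The incoming lines are $y\pm r_a/2$ and the outgoing lines are $y\pm r_a^*/2$, where
\[
r_a=(a\Omega,0)+J_tu,\qquad r_a^*=(a\Omega,0)+J_tu^*,\qquad u^*=u-2(u\cdot\Omega)\Omega .
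\]

An {\it ensemble} is a probability measure on finite hard sphere configurations that is absolutely continuous for each particle number. It evolves by the hard sphere flow, which is defined almost everywhere \cite{al}. The DF $F_n$ is the density of the mean number of ordered $n$-tuples. The contact value $F_2^{(c)}$ has its usual meaning: the mean number of collisions in $ds\,dy$ is $a^2|u\cdot\Omega|F_2^{(c)}ds\,dy$. Relations between densities are understood almost everywhere.

An ensemble {\it realizes} a pair $(f_0,q)$ if $F_1(0)=a^{-2}f_0$ and the mean number of collisions in $ds\,dy$ is $a^{-2}q\,ds\,dy$. Counting the lines created and destroyed then gives the first BBGKY equation,
\begin{equation}
a^2F_1(t)=f_0+\int_0^t(G_aq-L_aq)\,dt', \label{first}
\end{equation}
where
\[
L_aq(t,z)=\sum_\pm\int q(s,z\mp r_a/2)\,du\,d\Omega
\]
and $G_a$ is defined in the same way with $r_a^*$. For $f=a^2F_1$, the Sto{\ss}zahlansatz reads
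\begin{equation}
q(s,y)=|u\cdot\Omega|\,f(t,y+r_a/2)\,f(t,y-r_a/2). \label{sza}
\end{equation}
It turns (\ref{first}) into the BEE
\begin{equation}
\partial_tf=Q_a(f,f)-f\,\lambda_af , \label{bee}
\end{equation}
where, with $\Omega$ now running over the whole sphere,
\begin{align*}
Q_a(f,g)(z)&=\int(u\cdot\Omega)_-\,f\Big(z+\frac{r_a-r_a^*}2\Big)\,g\Big(z-\frac{r_a+r_a^*}2\Big)\,du\,d\Omega,\\
\lambda_af(z)&=\int(u\cdot\Omega)_-\,f(z-r_a)\,du\,d\Omega .
\end{align*}

Call a family of ensembles {\it self-averaging} if the variances of $a^2\sum_i\varphi(z_i)$ and $a^2\sum_c\psi(c)$ tend to zero with $a$, for all bounded measurable $\varphi,\psi$. The first sum is over the lines present at any given time in $I$, and the second is over all collisions in $I$.

\medskip
{\bf Theorem 1.} {\it Let $f$ be a continuous solution of the BE on $I\times Z$ with $0\le f\le Aw$ for some $A$. There is $\kappa>0$ with the following property. Let $g_0$ be continuous, with
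\begin{equation}
|g_0-f(0)|\le\kappa w,\qquad \inf g_0/w>0 . \label{data}
\end{equation}
Then for every sufficiently small $a>0$ the BEE has a solution $g^a$ on $I$ with initial value $g_0$, and there is an ensemble of spheres of diameter $a$ such that
\[
F_1=a^{-2}g^a,\qquad F_2^{(c)}=F_1F_1\qquad\text{throughout } I .
\]
These ensembles are self-averaging.}

\medskip
One can always take $g_0=f(0)+\kappa'w$ with $0<\kappa'\le\kappa$. If $\inf f(0)/w>0$, one can take $g_0=f(0)$. For example, the expanding Maxwellian $f=Be^{-|z|^2}$ solves the BE on $[0,\infty)$ for every $B>0$, and its mean number of collisions per particle is proportional to $B$. The theorem applies to all its perturbations (\ref{data}), for all time.

The product form (\ref{sza}) plays no role in the construction. Define
\[
Dq(z)=\sup_{t\in I}\int_0^t(L_0q-G_0q)(t',z)\,dt' .
\]
At $a=0$, the right side of (\ref{first}) is non-negative on $I$ exactly when $f_0\ge Dq$. Fix $A$ and call a measurable pair $(f_0,q)$ {\it admissible} if
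\begin{equation}
0\le f_0\le Aw,\qquad 0\le q\le A|u|\,e^{-|y|-\jt|u|/2}. \label{adm}
\end{equation}

\medskip
{\bf Theorem 2.} {\it Let $(f_0,q)$ be continuous and admissible, with $f_0>Dq$ everywhere, and let $R>0$. There are $\delta,a_0>0$ such that, for $0<a<a_0$, every admissible pair $(\tilde f_0,\tilde q)$ satisfying $|\tilde f_0-f_0|\le\delta$, $|\tilde q-q|\le\delta$ and
\begin{equation}
\int_IL_a\tilde q(t,z)\,dt\le\tilde f_0(z)\qquad\text{for } |z|>R \label{tail}
\end{equation}
is realized by an ensemble. These ensembles are self-averaging.}

\medskip
The numbers of particles and of collisions in $I$ will be bounded by a multiple of a Poisson variable. Thus all $F_n$ exist and, since they come from a solution of the Liouville equation, they solve the full reversible hierarchy in the weak sense.

Section 3 deduces Theorem 1 from Theorem 2. Sections 4 and 5 write $(\tilde f_0,\tilde q)$ as a mixture of motions of finitely many spheres. Section 6 packs about $a^{-2}$ such motions into one gas.

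\medskip
{\bf 3}.\, We need weighted bounds for (\ref{bee}). They are of a familiar kind: we use Carleman's variables \cite{car} and an exponential weight, as in \cite{gmm}. For earlier work on the limit $a\to0$ in the BEE see \cite{bl}.

Let $b=|z(t)|/\jt$, which is the distance from $z$ to the range of $J_t$. Put $\rho(t,z)=\jt^{-2}e^{-b/16}$. With $t=\tan\vartheta$ we have $b=|x\cos\vartheta+v\sin\vartheta|$. Some coordinate pair $(x_i,v_i)$ has length at least $|z|/\sqrt3$, so $b\ge|z|\,|\sin(\vartheta-\vartheta_0)|/\sqrt3$ for some $\vartheta_0$. Hence
\begin{equation}
\int_0^\infty\rho(t,z)\,dt\le\frac C{1+|z|}. \label{rho}
\end{equation}
For $z'=z-r_a(s)$ we have $\jt|u|\le1+|z|+|z'|$ and $|z'|\ge b-1$. Therefore
\begin{equation}
|u|e^{-|z'|/4}\le C(1+|z|)\,\rho\,\jt\,e^{-|z'|/8},\qquad \int e^{-|z'|/8}du\le C\jt^{-3}. \label{basic}
\end{equation}
Write $\|g\|_\beta=\sup e^{\beta|z|}|g|$. We claim that for $\beta=3/4$ and $\beta=1$,
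\begin{align}
|\lambda_ag|&\le C\|g\|_{3/4}(1+|z|)\,\rho, \label{loss}\\
|Q_a(f,g)|&\le C\big(\|f\|_{3/4}\|g\|_\beta+\|f\|_\beta\|g\|_{3/4}\big)\,\rho\,e^{-\beta|z|}. \label{gain}
\end{align}

The first bound follows from (\ref{basic}). For the second, put $\xi=(u\cdot\Omega)\Omega$ and $\eta=\xi-u$. The measure $(u\cdot\Omega)_-du\,d\Omega$ becomes $|\xi|^{-1}d\xi\,d\eta$ with $\eta\in\xi^\perp$. This is the measure $\delta(\xi\cdot\eta)\,d\xi\,d\eta$, which is symmetric in $\xi,\eta$. Up to a shift of length $a$, the arguments of $f$ and $g$ have lengths $X=|z+J_t\xi|$ and $Y=|z+J_t\eta|$. So it suffices to integrate $e^{-3X/4-\beta Y}$ over $X\le Y$. There
\[
(Y+X/2)^2\ge X^2+Y^2=|z|^2+|z+J_t\xi+J_t\eta|^2\ge|z|^2 .
\]
The area element of the plane $\xi^\perp$ is $2\pi\jt^{-2}Y\,dY$. Hence the integral of $e^{-\beta Y}$ over $\eta$ is at most $C\jt^{-2}(1+|z|)e^{-\beta|z|+X/2}$. Put $\xi'=\jt\xi$ and use $|z|\le X+|\xi'|$. The whole integral is then at most
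\[
C\jt^{-4}e^{-\beta|z|}\int\Big(1+\frac{1+X}{|\xi'|}\Big)e^{-X/4}\,d\xi' .
\]
Since $X^2=b^2+|\xi'-\xi_0|^2$ for some $\xi_0$, this proves (\ref{gain}).

\medskip
{\bf Lemma 1.} {\it Let $f$ be as in Theorem 1. If $g_0\ge0$ is continuous, and $\|g_0-f(0)\|_1$ and $a\ge0$ are small, then (\ref{bee}) has a continuous solution $g$ on $I$ with $g(0)=g_0$ and $0\le g\le A'w$. Here $A'$ depends only on $f$. As $a\to0$,}
\[
\sup_{t\in I}\|g-f\|_{3/4}\le C\|g_0-f(0)\|_1+o(1).
\]

{\it Proof.} Consider the map
\[
g\mapsto g_0e^{-\int_0^t\lambda_ag}+\int_0^te^{-\int_{t'}^t\lambda_ag}\,Q_a(g,g)(t')\,dt'
\]
on continuous functions with $0\le g\le(\|g_0\|_1+1)w$. By (\ref{loss}), (\ref{gain}) and $(1+|z|)w\le Cw^{3/4}$, it preserves this set and contracts in $\sup_t\|\cdot\|_{3/4}$, on a time interval that depends only on a bound for $\|g_0\|_1$.

As long as $\|g-f\|_{3/4}\le1$, the bound (\ref{gain}) with $\beta=1$ is linear in $\|g\|_1$, with the integrable coefficient $C\jt^{-2}$. Gronwall's inequality gives $\|g\|_1\le A'$.

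In the equation for $g-f$, the term $-(g-f)\lambda_ag$ only damps. Estimating the other terms by (\ref{loss}) and (\ref{gain}), we get
\[
\|g-f\|_{3/4}(t)\le\|g_0-f(0)\|_1+C\int_0^t\frac{\|g-f\|_{3/4}(t')+\omega_a(t')}{1+t'^2}\,dt' ,
\]
where $\omega_a(t)=\sup_{|e|\le a}\|f(t,\cdot+e)-f(t)\|_{3/4}$. This function is bounded and tends to zero with $a$ for each $t$. Gronwall's inequality and dominated convergence give the stated estimate. For small data differences and small $a$ it keeps $\|g-f\|_{3/4}$ below $1/2$, so the solution extends to all of $I$. \done

\medskip
{\it Proof of Theorem 1 from Theorem 2.} Lemma 1 with $a=0$ gives a solution $g^0$ of the BE starting from $g_0$. Applied to $g^0$, it gives solutions $g^a\le A''w$ with the same initial value, converging uniformly to $g^0$.

Define $q^a$ from $g^a$ by (\ref{sza}). Since $|y+r/2|+|y-r/2|\ge|y|+|r|/2$, the pairs $(g_0,q^a)$ are admissible with a common constant. Also $q^a\to q^0$ uniformly: this holds by continuity where $(t,u,y)$ is bounded, and the majorant in (\ref{adm}) vanishes at infinity.

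By (\ref{rho}) and (\ref{loss}), $\int_I\lambda_ag^a\,dt\le C$. Hence $g^a(t)\ge c\,g_0$ with $c>0$ independent of $a$ and $t$. In particular $g_0-Dq^0=\inf_tg^0(t)>0$. Finally, by (\ref{rho}) and (\ref{gain}),
\[
\int_0^tL_aq^a\,dt'=g_0-g^a(t)+\int_0^tQ_a(g^a,g^a)\,dt'\le(1-c)g_0+\frac{Cw}{1+|z|}.
\]
As $\inf g_0/w>0$, this gives (\ref{tail}) with $R$ independent of $a$. Theorem 2 now realizes $(g_0,q^a)$ for all small $a$, and (\ref{first}) gives $a^2F_1=g^a$. \done

\medskip
{\bf 4}.\, We turn to finite systems of spheres. A system whose collision graph is a tree has fewer collisions than particles, so trees cannot represent a gas over many mean free times. We need many cycles, and each must close exactly. We obtain them by joining Galilean translates of one approximate motion. The combinatorial device is the standard abelian cover of a graph \cite{gt}, restricted to a large box.

Each collision has two {\it in-legs} and two {\it out-legs}, which carry its four lines. A {\it diagram} is a finite family of collisions together with a set $E$ of {\it edges}. An edge $e$ joins an out-leg $e^{\rm out}$ to an in-leg $e^{\rm in}$ of a strictly later collision. Each leg lies in at most one edge, and the other legs are called {\it free}. Edges and free legs together are called {\it strands}.

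The {\it defect} $\Delta_e\in Z$ is the line of $e^{\rm out}$ minus the line of $e^{\rm in}$. A diagram is {\it exact} if all its defects vanish. In an exact diagram, continue the free in-legs back to time $0$ and the free out-legs forward forever. This gives particle paths that obey the collision law, although the spheres may still overlap.

An exact diagram is called a {\it cluster} if, for any two strands not attached to a common collision, the difference $(x,v)$ of their lines satisfies
\begin{equation}
|x\times v|>a|v| . \label{sep}
\end{equation}
We do not require it to be connected. For $a>0$ a cluster is a true hard sphere motion with exactly the listed collisions. Indeed, lines satisfying (\ref{sep}) are always more than $a$ apart. The two in-legs of a collision are more than $a$ apart before it, and the two out-legs after it. An in-leg and an out-leg coexist only at the collision itself. We also count a single free particle as a cluster.

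For a diagram $\Gamma$ and a set $B\subset\Z^E$, define the {\it lift} $\Gamma_B$ as follows. It has a collision $(c,k)$ for each $c\in\Gamma$ and $k\in B$, obtained by translating $c$ by $k\cdot\Delta=\sum_ek_e\Delta_e$. If $e$ goes from $c$ to $c'$, we join the corresponding legs of $(c,k)$ and $(c',k+1_e)$ whenever both indices lie in $B$. Here $1_e$ is the unit vector in direction $e$. The extra translation cancels the defect, so {\it every lift is exact}.

\medskip
{\bf Lemma 2.} {\it Let $a=0$, fix the combinatorics of $\Gamma$, and let $\Lambda=\{1,\dots,M\}^E$. Then $\Gamma_\Lambda$ satisfies (\ref{sep}) for almost every choice of the collisions of $\Gamma$.}

\medskip
{\it Proof.} To the copy with index $k$ of a leg $\alpha$, assign the formal sum of legs
\[
\alpha+\sum_ek_e(e^{\rm out}-e^{\rm in}).
\]
Legs joined in $\Gamma_{\Z^E}$ get the same sum, and replacing legs by their lines gives the line of the strand.

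Take two distinct strands of $\Gamma_\Lambda$, lying over strands $e_+$ and $e_-$ of $\Gamma$. Let $\Phi$ be the difference of their formal sums. Then
\begin{equation}
\text{the coefficients of $\Phi$ on a strand $e$ of $\Gamma$ add up to } {\bf 1}_{e=e_+}-{\bf 1}_{e=e_-}. \label{sum}
\end{equation}
For the difference $(x,v)$ of the two lines, $x\times v$ is a real analytic function of the collisions, each ranging over the connected manifold $\R\times\R^3\times S^2\times Z$. It therefore suffices to show that, if this function vanishes identically, the two strands have a common collision.

Suppose a collision $c$ has coefficients $j_1,j_2$ on its in-legs and $j_3,j_4$ on its out-legs. It contributes to $(x,v)$ the term
\[
(j_1+j_2+j_3+j_4)\,y_c+J_{t_c}V_c,\qquad 2V_c=(j_1-j_2)u_c+(j_3-j_4)u_c^* .
\]
Varying $y_c$ shows that $j_1+j_2+j_3+j_4=0$. Call $c$ {\it silent} if its coefficients have the form $m_c(-1,-1,1,1)$. If $c$ is not silent, $V_c$ can be made non-zero with any direction. If two collisions $c,c'$ are not silent, put $u=0$ in all the others. Then $x\times v=(t_{c'}-t_c)V_c\times V_{c'}$, which is not identically zero. So at most one collision, say $c_0$, is not silent.

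We claim that $m_c=0$ for all silent $c$. Suppose that the set $U$ of silent collisions with $m_c>0$ is non-empty, and take an earliest member. Each of its two incoming strands either comes from $c_0$ or has a negative sum of coefficients. By (\ref{sum}), at most one strand has a negative sum. So $c_0$ exists and is earlier than every member of $U$. The same argument for the outgoing strands of a latest member shows that $c_0$ is later than every member of $U$. This is a contradiction. Replacing $\Phi$ by $-\Phi$ excludes $m_c<0$.

Thus $\Phi$ is supported on the legs of at most one collision $c_0$, and these legs lie on four different strands. If $e_+=e_-$, then (\ref{sum}) gives $\Phi=0$. The sums $e^{\rm out}-e^{\rm in}$ are linearly independent, so the two strands would coincide.

Hence $e_+\ne e_-$, and $\Phi=\alpha_+-\alpha_-$, where $\alpha_\pm$ is the leg of $c_0$ on $e_\pm$. In $\Gamma_{\Z^E}$ our strands contain copies of $\alpha_+$ and $\alpha_-$. By linear independence these copies have the same index $k$. If $k\notin\Lambda$, then both $e_\pm$ are edges, and $k$ can be moved into $\Lambda$ by changing only its $e_+$ coordinate, and also by changing only its $e_-$ coordinate. This is impossible for a product set. So both strands are attached to the collision $(c_0,k)$ of $\Gamma_\Lambda$. \done

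\medskip
{\bf 5}.\, Let $\nu$ be a finite measure on exact diagrams. Write $q_\nu$ for the $\nu$-integral of the counting measure of collisions, and $f_\nu$ for that of initial lines. Call $\nu$ {\it regular} if the joint distribution of the initial lines is absolutely continuous. For a probability density $\phi$ on $Z$, let $\nu*\phi$ be obtained by translating the whole diagram by an independent vector with density $\phi$. This convolves $f_\nu$ with $\phi$, and likewise $q_\nu$ in the variable $y$.

We use the norm $\|q\|_*=\int{\rm ess\,sup}_y|q(s,y)|\,ds$, for which
\begin{equation}
\int_IL_a|q|\,dt\le2\|q\|_*,\qquad |Dq-Dp|\le4\|q-p\|_* . \label{star}
\end{equation}

\medskip
{\bf Lemma 3.} {\it Let $p\ge0$ be continuous with compact support in $\Sigma\times Z$. Let $K$ be a compact neighborhood of that support, and let $\eps>0$. There are a number $n$ and a smooth, compactly supported probability density $\phi$ with the following property. For all small $a>0$ there is a regular measure $\nu'$ of mass at most $n$, carried by clusters with at most $n$ strands, all with $|z|\le n$, such that $\nu=\nu'*\phi$ satisfies
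\[
q_\nu\le p+\eps{\bf 1}_K,\qquad \|q_\nu-p\|_*\le\eps,\qquad f_\nu\le Dp+\eps .
\]
Every particle of these clusters collides at least once.}

\medskip
{\it Proof.} Fix $\phi$ with support so small that $p*\phi$ and $(Dp)*\phi$ are uniformly as close to $p$ and $Dp$ as we need, and ${\rm supp}\,p+{\rm supp}\,\phi$ lies in the interior of $K$. Convolution with $\phi$ maps $L^1$ boundedly into the norm $\|\cdot\|_*$. It also turns weak convergence of measures on a fixed compact set into uniform convergence. So it suffices to construct $\nu'$ with the following properties, to any prescribed accuracy:
\begin{itemize}
\item[(i)] $q_{\nu'}\le\bar p$, where $\bar p$ is uniformly close to $p$ and supported near ${\rm supp}\,p$;
\item[(ii)] $q_{\nu'}$ is close to $\bar p$ in $L^1$;
\item[(iii)] $f_{\nu'}$ is weakly close to $Dp\,dz$ and is carried by a fixed compact set.
\end{itemize}
We choose the parameters in the order $h$, $\eta$, $a$, and the perturbation of Step 4 last.

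{\it Step 1: an approximate diagram at $a=0$.} Let $h$ be small and $H=h^{-13}$. Cover the shapes occurring in ${\rm supp}\,p$ by grid cubes $S\subset\Sigma$ of side $h$, with centers $s_S$ and $ds$-measures $|S|\ge h^6$. For each $S$ and each $y\in h\Z^6$, take
\[
\lfloor H|S|h^6p(s_S,y)\rfloor
\]
collisions with center line $y$. Give them independent shapes with law $ds/|S|$ on $S$. Assign to their legs {\it sites} in $h\Z^6$, namely $y\pm[r_0(s_S)/2]$ and $y\pm[r_0^*(s_S)/2]$, where $[\cdot]$ is a nearest lattice point. The line of each leg is within $O(h)$ of its site.

Fix a site $z$. Let $I_j$ and $O_j$ count its in-legs and out-legs in the first $j$ time slabs of the grid, with $O_0=0$. These are Riemann sums: uniformly in $j$ and $z$, as $h\to0$,
\[
\frac{I_j}{Hh^6}=\int_0^{jh}L_0p(t,z)\,dt+o(1),\qquad \frac{O_j}{Hh^6}=\int_0^{jh}G_0p(t,z)\,dt+o(1).
\]
Slab by slab, join as many in-legs as possible to unused out-legs of earlier slabs at the same site. The number $U_j$ of in-legs left free in the first $j$ slabs obeys $U_0=0$ and $U_j=\max(U_{j-1},I_j-O_{j-1})$. So $Hh^6(Dp(z)+o(1))$ in-legs remain free at $z$. We obtain a diagram $\Gamma$ with fixed combinatorics, random shapes, $|E|\le CH$ edges, and defects $O(h)$.

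{\it Step 2: exact diagrams.} Let $M=\lfloor1/h\rfloor$, $\Lambda=\{1,\dots,M\}^E$ and $W=[0,h\lfloor h^{-1/2}\rfloor)^6$. For $y\in Z$, form the cut-and-project set
\[
B_y=\{k\in\Lambda:\ y+k\cdot\Delta\in W\}.
\]
When it is non-empty, take the exact diagram $\Gamma_{B_y}$ translated by $y$. Weight it by $dy/(H|\Lambda||W|)$ times the law of the shapes. This defines a measure $\nu_1$ of mass at most $1/H$.

For fixed shapes and fixed $k$, the total translation $y+k\cdot\Delta$ of the copy $(c,k)$ runs uniformly over $W$. Hence, for $s\in S$,
\[
\bar p(s,y):=q_{\nu_1}(s,y)=\frac1{H|S||W|}\sum_{y'\in h\Z^6\cap(y-W)}\lfloor H|S|h^6p(s_S,y')\rfloor .
\]
The sum has exactly $|W|h^{-6}$ terms, so $\bar p\to p$ uniformly as $h\to0$.

The copies of the free in-legs of $\Gamma$ contribute to $f_{\nu_1}$ a measure that tends weakly to $Dp\,dz$. Any other free in-leg lies over an edge $e$, and has either $k_e=1$ or $y+k\cdot\Delta\in W\setminus(W+\Delta_e)$. Such legs have total mass at most $(|E|/H)(M^{-1}+Ch^{1/2})$, which tends to zero. Now fix a small $h$.

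{\it Step 3: removing overlaps.} We use the following fact. If maps converge in $C^1$, near a compact set, to a submersion, then the images of an integrable density supported in that set converge in $L^1$. To see this, use a partition of unity, complete the submersion locally to a diffeomorphism, change variables, and approximate the density by a continuous one.

The measure $\nu_1$ is a finite sum of pieces, one for each value of $B_y$. On each piece the parameters, namely the list ${\bf s}$ of shapes and the vector $y$, have a bounded density with compact support. Each collision has the form $(s_c,y+\psi({\bf s}))$ with $\psi$ smooth, so it is a submersion of the parameters.

Take a diagram from $\nu_1$, with edge set $E'$. Displace its collisions independently by $\eta\zeta_c$, with $\zeta_c$ uniform in $[-1,1]^{12}$, and regard them as collisions at diameter $a$. For small $\eta$ the shapes stay in $\Sigma$. Discard the diagram if the time order along some edge is violated; the mass discarded tends to zero with $\eta$. Otherwise lift it by the full box $\{1,\dots,M\}^{E'}$ and divide its weight by $M^{|E'|}$.

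The new defects tend to zero in $C^1$, as functions of the parameters, when $\eta,a\to0$. So the density of collisions tends to $\bar p$ in $L^1$. The measure of initial lines tends weakly to $f_{\nu_1}$ plus a measure of mass at most $2M^{-1}\int\bar p$, which comes from the edges cut at the boundary of the box.

Fix a small $\eta>0$. By Lemma 2, almost every lifted diagram satisfies (\ref{sep}) at $a=0$, and hence for all sufficiently small $a$. So the mass of the diagrams that are not clusters tends to zero with $a$. Discard them. The number of collisions per diagram is bounded independently of $\eta$ and $a$, so both discarding operations have an arbitrarily small effect.

{\it Step 4: regularity.} For the given $a$, restrict all parameters to a compact subset of the open set that yields clusters, losing arbitrarily little mass. Add to the initial lines independent vectors, uniform in a small cube. All contacts are transversal, because $u\cdot\Omega<0$. The implicit function theorem, applied to the collisions in time order, gives an exact diagram with the same combinatorics that depends smoothly on the perturbation. Condition (\ref{sep}) persists. The resulting measure $\nu_2$ is regular and is carried by clusters. By the fact in Step 3, $q_{\nu_2}$ is still as close to $\bar p$ in $L^1$ as we wish.

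{\it Step 5: the upper bound.} Put $\chi=\min(1,\bar p/q_{\nu_2})$, with $\chi=1$ where $q_{\nu_2}=0$. Set $\nu'(d\gamma)=\prod_{c\in\gamma}\chi(c)\,\nu_2(d\gamma)$. Then $q_{\nu'}\le\chi q_{\nu_2}\le\bar p$. The mass removed is at most $\int(1-\chi)q_{\nu_2}\le\|q_{\nu_2}-\bar p\|_{L^1}$. The bound on the size of the clusters was fixed together with $h$, so (i)--(iii) follow. \done

\medskip
We now remove the remaining error, under the hypotheses of Theorem 2. Take $p=\chi_0\,(q-2\eps)_+$, where $0\le\chi_0\le1$ is a continuous cutoff with compact support in $\Sigma\times Z$. By (\ref{adm}) and dominated convergence, $\|q-p\|_*$ is arbitrarily small when $\chi_0=1$ on a large compact set and $\eps$ is small. For the same reason $\|\tilde q-q\|_*\to0$ as $\delta\to0$, uniformly in $\tilde q$. By (\ref{star}), $Dq$ is a uniform limit of continuous functions, so
\[
\eps_0=\min_{|z|\le R}(f_0-Dq)>0 .
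\]

Choose a compact neighborhood $K$ of ${\rm supp}\,p$ on which $p\le q-3\eps/2$, and take $\nu$ from Lemma 3. For $\delta\le\eps/2$ we have $q_\nu\le\tilde q$. Add to $\nu$ the clusters that consist of two spheres and one collision, with weight $(\tilde q-q_\nu)\,ds\,dy$. This measure is regular, since the map $s\mapsto r_a(s)$ has Jacobian $a^2|u\cdot\Omega|$. The density of collisions is now exactly $\tilde q$, and the density of initial lines is
\[
\hat f=f_\nu+\int_IL_a(\tilde q-q_\nu)\,dt .
\]

For $|z|\le R$, Lemma 3 and (\ref{star}) give
\[
\hat f\le Dq+3\eps+6\|q-p\|_*+2\|\tilde q-q\|_*\le Dq+\eps_0/2\le\tilde f_0 ,
\]
provided that $\chi_0$, $\eps$ and $\delta\le\eps_0/2$ are chosen suitably. For $|z|>R$ we use $f_\nu\le\int_IL_aq_\nu\,dt$, which holds because every initial line of $\nu$ is an in-leg. Then (\ref{tail}) gives $\hat f\le\tilde f_0$ there too. Finally, add single free particles with weight $(\tilde f_0-\hat f)\,dz$. From now on $\nu$ denotes the sum of the three parts. It is regular, and
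\begin{equation}
f_\nu=\tilde f_0,\qquad q_\nu=\tilde q . \label{exact}
\end{equation}

We record a bound on $\nu$. Its clusters have at most $\max(n,4)$ lines; call this number $n$ again. The lines can be written as $z_i=y+\alpha_i(\theta)$, in such a way that $\nu$ is dominated by the image of
\begin{equation}
\sigma(d\theta)\,e^{-\max_i|z_i|/2}\,dy,\qquad\text{where}\quad\int\sigma(d\theta)\le C . \label{dom}
\end{equation}
For the first part, take $\sigma=C\nu'$. For pairs, $|z_i|\le|y|+\jt|u|/2+1$, so by (\ref{adm}) we can take $\theta=s$ and $\sigma=C|u|e^{-\jt|u|/4}ds$. For single particles, use $\tilde f_0\le Aw$. Neither $n$ nor $C$ depends on $a$ or on $(\tilde f_0,\tilde q)$, and all limits below are uniform in this pair.

\medskip
{\bf 6}.\, A hard sphere motion is a union of dynamical clusters that do not touch one another; see \cite{cl}. We must produce such a union in which clusters occur with mean measure exactly $m=a^{-2}\nu$. We use random sequential adsorption and its hierarchy of equations \cite{ev}, in the manner of random greedy packing \cite{sp}, followed by thinning.

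Let $N(z)$ be the set of lines that come within distance $a$ of $z$ at some time $t\ge0$. Write $\gamma\sim\gamma'$ if $z'\in N(z)$ for some lines $z$ of $\gamma$ and $z'$ of $\gamma'$. A union of pairwise non-adjacent clusters is a hard sphere motion. For a list $\mathcal S$ of clusters, $\gamma\sim\mathcal S$ means that $\gamma$ is adjacent to some member. Put
\begin{gather*}
d(\gamma)=m\{\gamma':\gamma'\sim\gamma\},\qquad d(\gamma_1,\gamma_2)=m\{\gamma':\gamma'\sim\gamma_1,\ \gamma'\sim\gamma_2\},\\
\mu_{\mathcal S}(d\gamma)=\nu(d\gamma)+{\bf 1}_{\gamma\sim\mathcal S}\,m(d\gamma).
\end{gather*}

\medskip
{\bf Lemma 4.} {\it We have $d(\gamma)\le C$. Moreover, as $a\to0$,}
\[
\sup_{\gamma_0,\gamma_1}\int d(\gamma_1,\gamma_2)\,\mu_{\gamma_0}(d\gamma_2)\to0 .
\]

{\it Proof.} Let $\varpi(dz')=a^{-2}e^{-|z'|/4}dz'$. The lines within distance $a$ of $z$ at time $0$ have $\varpi$-measure $O(a)$. Almost every other line of $N(z)$ has the form $z'=z-r_a(s)$, where $s$ is the shape of the first contact, now with any $t>0$ and any $\Omega$. In these variables $a^{-2}dz'=|u\cdot\Omega|\,ds$.

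By (\ref{rho}), (\ref{basic}) and $\jt\min(\jt^{-3},\eta^3)\le\eta^2$, we get, for all $z$ and $v_0$,
\begin{equation}
\varpi(N(z))\le C,\qquad \varpi\big(N(z)\cap\{|v'-v_0|\le\eta\}\big)\le C(a+\eta^2). \label{tube}
\end{equation}
Together with (\ref{dom}), the first bound gives $d(\gamma)\le C$.

Next we show that, for fixed $\eta>0$ and $a\to0$,
\begin{equation}
\varpi(N(z)\cap N(z''))\to0\quad\text{uniformly for } |z|\le1/\eta,\ \ |v-v''|\ge\eta . \label{two}
\end{equation}
Let $\ell=z-z''$, and let $t_0\in\R$ minimize $|\ell(t)|$. By (\ref{basic}), the density of $\varpi$ in the variable $s$ is at most $C_\eta\jt^{-1}e^{-\jt|u|/8}$. So, at a cost that tends to zero with $\eps$, we may assume $t\le1/\eps$, $|u|\le1/\eps$ and $|t-t_0|\ge\eps$. If $z'\in N(z'')$, then $|\ell(t')-(t'-t)u|\le2a$ for some $t'$. Hence
\[
\eta(\eps-|t'-t|)\le|\ell(t')|\le2a+|t'-t|/\eps .
\]
For small $a$ this bounds $|t'-t|$ from below. Therefore $u$ lies within $C_{\eta,\eps}\,a$ of a fixed plane through the origin that contains $\ell(\R)$. This proves (\ref{two}).

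A common neighbor of $\gamma_1$ and $\gamma_2$ may touch them with different lines. We therefore fix its parameter $\theta$ in (\ref{dom}) first. Let $\mathcal L_\theta$ be the list of the at most $n^3$ lines obtained by translating the lines of $\gamma_1$ by the vectors $\alpha_j(\theta)-\alpha_i(\theta)$. Then
\[
d(\gamma_1,\gamma_2)\le\int\sigma(d\theta)\sum_{z\in\gamma_2}\sum_{z''\in\mathcal L_\theta}\varpi(N(z)\cap N(z'')) .
\]
The double sum is bounded by (\ref{tube}). For fixed $\theta$, call $\gamma_2$ bad if one of its lines has $|z|>1/\eta$, or has velocity within $\eta$ of a velocity in $\mathcal L_\theta$. Apply (\ref{dom}) to $\gamma_2$. When its own internal parameter is fixed, the velocity condition confines the velocity of any chosen line of $\gamma_2$ to at most $n^4$ balls of radius $\eta$. So by (\ref{tube}) the bad clusters have $\mu_{\gamma_0}$-measure at most $C(a+\eta^2+e^{-1/(4\eta)})$ for $\eta\le1$. For all other clusters (\ref{two}) applies. Let $a\to0$ and then $\eta\to0$. \done

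\medskip
Introduce an auxiliary time $\tau\in[0,2]$, unrelated to $t$. Start from $\mathcal X_0=\emptyset$ and add clusters at the rate
\[
e^{\tau d(\gamma)}\,{\bf 1}_{\gamma\not\sim\mathcal X_\tau}\,m(d\gamma).
\]
For $\mathcal S=(\gamma_1,\dots,\gamma_j)$, let $P_\tau(\mathcal S)$ be the probability that no $\gamma_i$ is adjacent to $\mathcal X_\tau$. This event ends when a neighbor of $\mathcal S$ is added, so
\begin{equation}
\partial_\tau P_\tau(\mathcal S)=-\int_{\gamma\sim\mathcal S}e^{\tau d(\gamma)}P_\tau(\mathcal S,\gamma)\,m(d\gamma). \label{rsa}
\end{equation}
The function $\hat P_\tau(\mathcal S)=\exp(-\tau\sum_id(\gamma_i))$ satisfies (\ref{rsa}) with an error of at most
\[
\sum_id(\gamma_i)-m\{\gamma\sim\mathcal S\}\le\sum_{i<l}d(\gamma_i,\gamma_l).
\]
The mass of $\mu_{\mathcal S}$ is at most $C_1j$ for some constant $C_1$. Hence
\[
\mathcal E_j(\tau)=\frac1{C_1^{j-1}(j-1)!}\,\sup_{\gamma_1}\int|P_\tau-\hat P_\tau|(\gamma_1,\dots,\gamma_j)\prod_{l=2}^j\mu_{\gamma_1,\dots,\gamma_{l-1}}(d\gamma_l)\le1 .
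\]
By Lemma 4 and $\mu_{\mathcal S}\le\sum_i\mu_{\gamma_i}$, for each fixed $j$,
\[
\mathcal E_j(\tau)\le o(1)+C_2\,j\int_0^\tau\mathcal E_{j+1}\,d\tau' .
\]
The upper limits $\bar{\mathcal E}_j$ as $a\to0$ satisfy the same inequality without the $o(1)$. If they all vanish up to time $\tau_0$, then $l$ iterations give
\[
\bar{\mathcal E}_j(\tau)\le\binom{j+l-1}{l}\,[C_2(\tau-\tau_0)]^l .
\]
This tends to zero as $l\to\infty$ when $\tau-\tau_0\le1/(2C_2)$. After finitely many such steps, $\bar{\mathcal E}_j=0$ on $[0,2]$ for every $j$.

The mean measure of $\mathcal X_2$ is $\Theta(\gamma)\,m(d\gamma)$, where
\[
\Theta(\gamma)=\int_0^2e^{\tau d(\gamma)}P_\tau(\gamma)\,d\tau .
\]
The case $j=1$ shows that $\Theta\to2$ uniformly in $\gamma$. So $\Theta\ge1$ for all small $a$. Keep each cluster of $\mathcal X_2$ independently with probability $1/\Theta(\gamma)$. The clusters kept have mean measure {\it exactly} $m$, and their union is a hard sphere motion. They form a subset of a Poisson process of intensity $Cm$. Since $\nu$ is regular, the law of the initial configuration is absolutely continuous. By (\ref{exact}), this ensemble realizes $(\tilde f_0,\tilde q)$.

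It remains to prove self-averaging. Both observables have the form $a^2\sum_\gamma\Psi(\gamma)$, with $\Psi$ bounded. The thinning contributes a variance $O(a^2)$, and on average replaces $\Psi$ by $\Psi/\Theta$. So it suffices to treat sums over $\mathcal X_2$, uniformly for $|\Psi|\le1$. Such a sum is a martingale of variance $O(a^2)$ plus
\[
\int_0^2d\tau\int\Psi(\gamma)\,e^{\tau d(\gamma)}\,{\bf 1}_{\gamma\not\sim\mathcal X_\tau}\,\nu(d\gamma).
\]
The variance of this term is at most
\[
C\int_0^2d\tau\iint|P_\tau(\gamma,\gamma')-P_\tau(\gamma)P_\tau(\gamma')|\,\nu(d\gamma)\,\nu(d\gamma')\le C\int_0^2(\mathcal E_1+\mathcal E_2)\,d\tau\to0 .
\]
This completes the proof of Theorem 2, and hence of Theorem 1. \done

\medskip
{\bf 7}.\, Two features of Theorem 1 cannot be removed.

First, the BEE cannot be replaced by the BE. {\it Suppose that $a>0$ and that, for some ensemble, $a^2F_1\le Aw$ solves the BE on $I$. Then almost surely no collision occurs in $I$.} This follows from the classical monotonicity of the virial \cite{il}. In line coordinates, $\sum_ix_i\cdot v_i$ is constant between collisions, and at each collision it increases by
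\[
\tfrac12\big[(a\Omega-tu^*)\cdot u^*-(a\Omega-tu)\cdot u\big]=a|u\cdot\Omega| .
\]
The same formula with $a=0$ shows that the BE conserves its mean. So the total increase vanishes almost surely. For a colliding cloud, the negative conclusion of \cite{kuz} is therefore true if it is read as a statement about the exact BE at $a>0$. The obstruction is the distance between the centers at contact, and it is present whatever the correlations are.

Second, the lower bound in (\ref{data}) cannot simply be dropped. {\it If $g_0\ge0$ is continuous, non-zero and compactly supported, then for small $a$ the solution of the BEE is not $a^2F_1$ for any ensemble, on any interval $[0,T]$.} Such an ensemble would contain at most $Ca^{-3}$ spheres with bounded initial speeds. By conservation of energy, all speeds would stay below $Ca^{-3/2}$.

The BEE produces much larger speeds, by the usual spreading of positivity \cite{car,pw}. After a Galilean transformation, the solution is initially positive for positions in a ball of radius $r$ and velocities $|v|<V$. Any $v$ with $|v|<\sqrt2V$ is an outgoing velocity for the incoming pair $v/2\pm v^\perp$, where $v^\perp\perp v$ and $|v^\perp|=|v|/2$. Both incoming speeds are below $V$. Positivity persists along lines. So after an arbitrarily short time the solution is positive on the ball of radius $r-2a$ for $|v|<\sqrt2V$. Repeating this $\lfloor r/(4a)\rfloor$ times gives speeds exponentially large in $1/a$, which is a contradiction.

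Finally, we return to the contact DF. In the setting of Theorem 1, add to $q^a$ any sufficiently small measurable function supported in a fixed compact subset of $\Sigma\times Z$. Theorem 2 still applies, with larger $A$ and $R$. So two ensembles can have the same $F_1$ and $F_2^{(c)}$ up to any given interior time of $I$, and different ones afterwards. No closed evolution law for these two functions, even one with memory, can determine them for all ensembles.

This supports the view of \cite{kuz} that the contact DF is an independent quantity. But it is this same freedom that allows it to factorize. The argument against factorization in \cite{kuz} sets the normal derivative of $F_2$ at contact equal to zero. The cancellation invoked there concerns only the $\delta$-function part of that derivative. Its regular part need not vanish, as one sees already for two spheres with a smooth initial density on incoming configurations.

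Our proof gives no useful value of the threshold $a_0$. It also leaves open how close to a product state an ensemble with the exact Sto{\ss}zahlansatz can be.

\end{document}
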